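# A short proof that subquotients of category $\mathcal O$ categorify tensor products of $\mathfrak{sl}_k$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori and Stroppel proved that an explicit subquotient of category $\mathcal O(\mathfrak{gl}_n)$ is a tensor product categorification of $V(\lambda^1)\otimes\dots\otimes V(\lambda^m)$, and that it has a graded lift. We give a short proof of both statements, for the same category, action and grading. The proof uses no Kazhdan–Lusztig cells, tensor product algebras, uniqueness theorem for categorifications, or Koszulity.

## 1. Introduction

### 1.1. The theorem

Fix $k\ge2$ and put $I=\{1,\dots,k\}$. Let $V=\mathbb C^k$ have basis $v_i$ of weight $\varepsilon_i$, and put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. Let $\lambda^1,\dots,\lambda^m$ be dominant weights of $\mathfrak{sl}_k$, viewed as Young diagrams with $n_1,\dots,n_m$ boxes. We omit trivial tensor factors. Put $n=\sum n_j$ and $\mathfrak g=\mathfrak{gl}_n$.

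Let $\mathcal O$ be the BGG category of $\mathfrak g$. All weights are integral. For $a\in\mathbb Z^n$, let $M(a)$ be the Verma module of highest weight $(a_1,a_2+1,\dots,a_n+n-1)$, and let $L(a)$ be its simple quotient. For $X\subset\mathbb Z^n$, let $\mathcal O[X]$ be the Serre subcategory generated by the $L(a)$ with $a\in X$. Write $\mathcal O_I=\mathcal O[I^n]$ and $\mathcal O_I[X]=\mathcal O[X\cap I^n]$.

Regard $a$ as a filling of the diagrams $\lambda^1,\dots,\lambda^m$, taking columns from left to right and filling each from bottom to top. Let

- $C$ be the set of fillings that increase strictly down columns;
- $S\subset C$ be the set of semistandard fillings;
- $B=C\setminus S$.

Our category is the Serre quotient
$$\mathcal Q=\mathcal O_I[C]\,/\,\mathcal O_I[B].$$
This is the subquotient denoted $\mathcal Q^{\boldsymbol\lambda}_I$ in [SS, §§5.5, 8].

For $a\in I^n$ put $\operatorname{wt}(a)=(\nu_1,\dots,\nu_m)$, where $\nu_j$ is the sum of the $\varepsilon_i$ over the entries $i$ of the $j$-th diagram. Write $\nu\le\nu'$ if $\nu_1+\dots+\nu_j\ge\nu'_1+\dots+\nu'_j$ for all $j$, with equality for $j=m$. The set $\Xi=\operatorname{wt}(S\cap I^n)$ consists of the tuples in which each $\nu_j$ is a weight of $V(\lambda^j)$. For $\nu\in\Xi$, the weights of the simple objects define Serre subcategories $\mathcal Q_{\le\nu}$ and $\mathcal Q_{<\nu}$. Put $\mathcal Q_\nu=\mathcal Q_{\le\nu}/\mathcal Q_{<\nu}$.

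**Theorem.**

**(a)** *Translation functors induce an action on $\mathcal Q$ of the Khovanov–Lauda–Rouquier (KLR) 2-category $\mathcal U$ of $\mathfrak{sl}_k$, by exact functors $E_i,F_i$ with nilpotent dots. This makes $\mathcal Q$, with the poset $\Xi$, a tensor product categorification of $\bigotimes_jV(\lambda^j)$ in the sense of [LW]. That is:*

- **(T1)** *Each quotient functor $\mathcal Q_{\le\nu}\to\mathcal Q_\nu$ has an exact left adjoint $\Delta$. Let $\Delta(a)$ be the image under $\Delta$ of the projective cover of $L(a)$ in $\mathcal Q_{\operatorname{wt}(a)}$. The projective cover of $L(a)$ in $\mathcal Q$ surjects onto $\Delta(a)$, with kernel filtered by objects $\Delta(b)$ with $\operatorname{wt}(b)>\operatorname{wt}(a)$.*
- **(T2)** *The category $\bigoplus_\nu\mathcal Q_\nu$ carries a categorical $\mathfrak{sl}_k^{\oplus m}$-action by functors ${}_jE_i,{}_jF_i$. Its weight subcategories are the $\mathcal Q_\nu$, its Grothendieck group is $\bigotimes_jV(\lambda^j)$, and $\mathcal Q_{(\lambda^1,\dots,\lambda^m)}\simeq\mathrm{Vect}$.*
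- **(T3)** *For $N\in\mathcal Q_\nu$, the object $F_i\Delta N$ has a filtration with layers $\Delta({}_jF_iN)$, $1\le j\le m$. The same holds for $E_i$.*

**(b)** *The action lifts to a homogeneous action of $\mathcal U$ on a graded lift of $\mathcal Q$. This lift is a $U_q(\mathfrak{sl}_k)$-categorification of $\bigotimes_jV_q(\lambda^j)$.*

This is [SS, Theorem 1.1]. In §6 we also check that our grading is Soergel's, which is the one used in [SS].

### 1.2. Earlier proofs

I know two proofs of the full statement.

Webster [W] constructs diagrammatic tensor product algebras, proves that they are standardly stratified, and identifies their module categories in type A with subquotients of $\mathcal O$. Losev and Webster [LW] axiomatize these categories and prove that they are unique. They also point out that in type A these categories are quotients of module categories of cyclotomic Schur algebras.

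Sartori and Stroppel [SS] prove (a) by Lie theory. They use the classification of projective-injective modules by Kazhdan–Lusztig cells, categories of presentable modules, and the stratification theorem of [FKM]. For (b) they use Webster's algebras, the uniqueness theorem of [LW], and the uniqueness of Koszul gradings. They note that they lack a direct proof that the KLR action is homogeneous.

For tensor products of exterior powers, Brundan, Losev and Webster [BLW] construct graded lifts from cyclotomic KLR algebras and a double centralizer property.

### 1.3. What is new

The contribution is the proof, which replaces this machinery by three short arguments.

1. A Garnir relation and a lemma on $\mathfrak{sl}_2$-categorifications settle the case of one factor (§3).
2. Coinvariants for the opposite nilradical give the standard stratification (§4).
3. The grading of $\mathcal U$ passes directly to $\mathcal O$, because the positive-degree bubbles kill the most singular Verma module (§5). The action is then homogeneous by construction.

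Several ingredients have precedents. The semistandard labelling in §3 is known [BK, SS]. The observation behind Lemma 2 appears in [FKM] and [SS]. Lemma 4 is a weak form of the known description of minimal categorifications [R, W]. Transporting structure through a functor that is fully faithful on projectives is Soergel's idea [So], used for categorical actions in [BLW] and [MW]. We prove what we need of these from the inputs in §2.

## 2. Inputs

We write $K(-)$ for the complexified Grothendieck group.

**(I1) Textbook facts on $\mathcal O$** [H]. We use the duality $\vee$, the tensor identity, and the block decomposition by the multiset of entries of $a$. We also use the following.

- *Linkage.* If $L(a)$ occurs in $M(b)$, then $a$ arises from $b$ by successive transpositions, each moving the smaller of two entries to an earlier position.
- *Parabolic category.* The category $\mathcal O[C]$ is the parabolic category whose Levi blocks are the columns. It is stable under tensoring with finite-dimensional modules. Its projectives are filtered by parabolic Verma modules $M^C(a)$, with BGG reciprocity. We have $[M^C(a)]=\sum_\sigma\operatorname{sgn}(\sigma)[M(\sigma a)]$, summed over permutations preserving each column.
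- *Antidominant projective.* Each block of $\mathcal O$ has a unique indecomposable projective-injective module $T$. We have $\dim\operatorname{Hom}(T,M)=1$ for every Verma module $M$ in the block.

**(I2) Soergel's Struktursatz** [So]. The functor $\operatorname{Hom}(T,-)$ to $\operatorname{End}(T)$-modules is fully faithful on the projectives of the block.

**(I3) The 2-category $\mathcal U$** [KL, R]. The two definitions agree by [B]. We suppress the rescalings of generators that relate the different sign conventions. A *word* is a composite of generating 1-morphisms $E_i,F_i$. The 2-morphism spaces $\operatorname{Hom}_{\mathcal U}$ are graded, and the dot $y$ has degree 2. We use three properties.

1. $E_i$ and $F_i$ are biadjoint. The units $1_\mu\to E_iF_i1_\mu$ and $1_\mu\to F_iE_i1_\mu$ have degrees $1-(\mu,\alpha_i)$ and $1+(\mu,\alpha_i)$.
2. The relations of $U_q(\mathfrak{sl}_k)$ lift to homogeneous isomorphisms. In particular $E_iF_j\cong F_jE_i$ for $i\ne j$, and $E_iF_i1_\mu$ is a summand of a sum of $F_iE_i1_\mu$ and shifts of $1_\mu$.
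3. For dominant $\Lambda$, the algebra $\operatorname{End}_{\mathcal U}(1_\Lambda)$ is generated by the positive-degree bubbles
$$1_\Lambda\longrightarrow E_iF_i1_\Lambda\xrightarrow{\ E_iy^r\ }E_iF_i1_\Lambda\longrightarrow1_\Lambda,\qquad r\ge(\Lambda,\alpha_i).$$
This is the spanning statement [KL, Proposition 3.6]. We do not need linear independence.

**(I4) The action on $\mathcal O_I$** ([CR, §7.4] and [R, Theorem 5.30]; see also [BLW, §2.4]). Let $F_i$ be the block component of $-\otimes\mathbb C^n$ that changes an entry $i$ into $i+1$. Let $E_i$ be the adjoint component of $-\otimes(\mathbb C^n)^*$. Then $F_i$ is the generalized $i$-eigenspace of $x=\sum e_{pq}\otimes e_{qp}$.

The operator $x$ and the flip of tensor factors induce an action of $\mathcal U$ on $\mathcal O_I$, with $y=x-i$ on $F_i$. The map $[M(a)]\mapsto v_{a_1}\otimes\dots\otimes v_{a_n}$ identifies $K(\mathcal O_I)$ with $V^{\otimes n}$.

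**(I5) A lemma of Chuang and Rouquier** [CR, Proposition 5.20]. Let $L$ be a simple object of an $\mathfrak{sl}_2$-categorification, and let $d=d(L)$ be maximal with $E^dL\neq0$. Then $E^dL$ is a sum of $d!$ copies of a simple object $L'$, and every simple quotient of $F^dL'$ is isomorphic to $L$.

It follows that *the kernel of $e=[E]$ is spanned by classes of simple objects*. Indeed, let $v=\sum c_L[L]$ and let $d$ be the largest $d(L)$ with $c_L\ne0$. Then $e^dv=d!\sum_{d(L)=d}c_L[L']$. This is nonzero because the $L'$ are pairwise non-isomorphic. So $ev=0$ forces $d=0$.

**(I6) General algebra.** Exact functors preserving Serre subcategories descend to the quotients, together with natural transformations. Hence adjunctions and categorical actions descend. The projective cover of a surviving simple object remains its projective cover.

For finite-dimensional modules over a finite-dimensional graded algebra, Hom spaces between graded modules are graded. Simple modules, and summands of gradable modules, are gradable. A grading on an indecomposable module is unique up to isomorphism and shift [GG].

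## 3. One tensor factor

**Proposition 1.** *Let $m=1$ and $\lambda=\lambda^1$. Then $K(\mathcal O_I[B])$ is a submodule of $K(\mathcal O_I[C])$ with quotient $V(\lambda)$. Moreover, $\mathcal O[B]$ is stable under tensoring with finite-dimensional modules.*

*Proof.* Let $\ell_1\ge\ell_2\ge\cdots$ be the column lengths. For $b\in I^n$, let $v_b$ be the column antisymmetrization of $v_{b_1}\otimes\dots\otimes v_{b_n}$. Then $v_b=[M^C(b)]$ for $b\in C$, so
$$K:=K(\mathcal O_I[C])=\textstyle\bigotimes_j\bigwedge^{\ell_j}V=V(\lambda)\oplus R,$$
where $R$ is the largest submodule in which the weight $\lambda$ does not occur.

*Step 1: $R$ is spanned by classes of simple modules.* The class of a simple module $L$ lies in $R$ exactly when no word sends $L$ to a nonzero object of weight $\lambda$. By exactness, this property passes to the composition factors of $E_iL$ and $F_iL$. These simple modules therefore generate a stable Serre subcategory, with Grothendieck group $R'\subset R$.

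Apply (I5) to the quotient category, for each $i$. It shows that the highest weight vectors of $K/R'$ are spanned by highest weight vectors of the form $[L]$, with $L$ simple and $[L]\notin R$. Each of these has nonzero image in $K/R=V(\lambda)$, so it has weight $\lambda$. Hence $R/R'$ has no highest weight vector, and $R=R'$.

*Step 2: $[L(a)]\in R$ for $a\in B\cap I^n$.* Put
$$h(b)=\sum_jj\cdot(\text{sum of the entries in column }j\text{ of }b).$$
By linkage, for $b\in C\cap I^n$,
$$v_b\in[L(b)]+\operatorname{span}\{[L(b')]:h(b')>h(b)\}.\tag{1}$$

Since $a\in B$, in some row $r$ the entry of $a$ in some column $j$ exceeds the entry in column $j+1$. Let $D$ consist of the boxes of column $j$ in rows $\ge r$ and the boxes of column $j+1$ in rows $\le r$. Thus $|D|=\ell_j+1$. The Garnir elements
$$g_b=\sum_{\sigma\in\operatorname{Sym}(D)}\operatorname{sgn}(\sigma)\,v_{\sigma b}\qquad(b\in I^n)$$
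span the image of an $\mathfrak{sl}_k$-map $V^{\otimes n}\to K$.

Suppose $b$ has weight $\lambda$. If some $v_{\sigma b}$ is nonzero, then each column $p$ of $\sigma b$ has entries $1,\dots,\ell_p$. The $\ell_j+1$ entries in $D$ are then at most $\ell_j$, so two coincide. Thus $g_b=0$ in all cases. The image therefore does not have the weight $\lambda$, and so $g_a\in R$.

In the filling $a$, every entry of $D$ in column $j$ exceeds every entry of $D$ in column $j+1$. A permutation $\sigma$ preserving both columns contributes $v_a$ to $g_a$, and every other $\sigma$ has $h(\sigma a)>h(a)$. By (1), the coefficient of $[L(a)]$ in $g_a$ is nonzero. Step 1 now gives $[L(a)]\in R$.

Since $\dim V(\lambda)=|S\cap I^n|$, we have $\dim R=|B\cap I^n|$. Hence $R=K(\mathcal O_I[B])$.

*Step 3: stability.* The argument above holds for the same diagram and any larger $k$. Let $a\in B$. After twisting by a power of the determinant and enlarging $k$, we may assume that all its entries lie strictly between $1$ and $k$. Then $L(a)\otimes\mathbb C^n=\bigoplus_iF_iL(a)$ and $L(a)\otimes(\mathbb C^n)^*=\bigoplus_iE_iL(a)$. Their classes lie in $R$, so they belong to $\mathcal O[B]$. Finally, every finite-dimensional simple module is a summand of a tensor product of copies of $\mathbb C^n$ and its dual. ∎

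## 4. Proof of part (a)

### 4.1. The Levi subalgebra

Let $\mathfrak l=\bigoplus_j\mathfrak{gl}_{n_j}$, write $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$, and put $\mathfrak p=\mathfrak l\oplus\mathfrak u$. Let $\mathcal O'$ be category $\mathcal O$ for $\mathfrak l$. Let $M'(a)$ and $L'(a)$ be its Verma and simple modules with the same highest weight as $M(a)$. The blocks $\mathcal O'_\nu$ of $\mathcal O'_I$ are indexed by $\nu=\operatorname{wt}(a)$.

After a twist by a character of $\mathfrak l$, the category $\mathcal O'$ is the outer tensor product of the $\mathcal O(\mathfrak{gl}_{n_j})$, compatibly with labels. Apply Proposition 1 to each factor. Both $\mathcal O'[C]$ and $\mathcal O'[B]$ are then stable under tensoring with finite-dimensional $\mathfrak l$-modules in $\mathcal O'$. The $m$ commuting actions of (I4) descend to
$$\mathcal A=\mathcal O'_I[C]/\mathcal O'_I[B]=\bigoplus_{\nu\in\Xi}\mathcal A_\nu,\qquad K(\mathcal A)=\bigotimes_jV(\lambda^j).$$

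Only one column-strict filling has weight $(\lambda^1,\dots,\lambda^m)$, so that block is $\mathrm{Vect}$ by BGG reciprocity. Thus (T2) will follow once we identify $\mathcal Q_\nu$ with $\mathcal A_\nu$.

### 4.2. Induction and coinvariants

Let $\Delta=U(\mathfrak g)\otimes_{U(\mathfrak p)}-:\mathcal O'\to\mathcal O$. It is exact, and there are surjections $M(a)\twoheadrightarrow\Delta L'(a)\twoheadrightarrow L(a)$. For $b\in I^n$, linkage gives
$$[\Delta L'(b):L(a)]\ne0\ \Longrightarrow\ \operatorname{wt}(a)\le\operatorname{wt}(b).\tag{2}$$

Let $z\in\mathfrak l$ be the scalar matrix $m-j$ in the $j$-th factor. Write $M_c$ for the $c$-eigenspace of $z$ on a module $M$. The action of $\mathfrak u$ strictly raises $c$, and that of $\mathfrak u^-$ strictly lowers it.

On $\mathcal O'_\nu$, with $\nu=\operatorname{wt}(a)$, the element $z$ acts by the integer
$$z(\nu)=\text{const}+\sum_{j<m}(\text{sum of the entries of $a$ in the first $j$ diagrams}).$$
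Adding a simple root to a weight lowers the sum of the entries by one. Hence
$$\nu<\nu'\ \Longrightarrow\ z(\nu)<z(\nu').\tag{3}$$

**Lemma 2.** *Let $X$ be $C$ or $B$. A module $M\in\mathcal O$ lies in $\mathcal O[X]$ if and only if every $M_c$ lies in $\mathcal O'[X]$. The functor $\Delta$ maps $\mathcal O'[X]$ into $\mathcal O[X]$, and $\mathcal O[X]$ is stable under tensoring with finite-dimensional modules.*

*Proof.* As $\mathfrak l$-modules, $\Delta N\cong\operatorname{Sym}(\mathfrak u^-)\otimes N$. So each $(\Delta N)_c$ lies in $\mathcal O'$, and it lies in $\mathcal O'[X]$ if $N$ does. The module $L(a)$ is a quotient of $\Delta L'(a)$, and its top eigenspace is $L'(a)$. This proves the first assertion for simple modules, and hence for all modules. The other two assertions follow from it. ∎

By Lemma 2, the action (I4) descends to $\mathcal Q$, and $\Delta$ descends to an exact functor $\mathcal A\to\mathcal Q$.

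Put $JM=M/\mathfrak u^-M$. This functor is right exact and sends $M(a)$ to $M'(a)$, so it maps $\mathcal O$ to $\mathcal O'$. By Lemma 2 it maps $\mathcal O[C]$ to $\mathcal O'[C]$.

Put $\nabla N=(\Delta(N^\vee))^\vee$. Since $(M^\vee)^{\mathfrak u}=(JM)^\vee$, Frobenius reciprocity gives
$$\operatorname{Hom}_{\mathfrak l}(JM,N)=\operatorname{Hom}_{\mathfrak g}(M,\nabla N).\tag{4}$$
The functor $\nabla$ is exact. The module $\nabla L'(b)$ has socle $L(b)$ and the same composition factors as $\Delta L'(b)$.

**Lemma 3.** *Every $M\in\mathcal O$ has a finite filtration whose layers are quotients of the modules $\Delta((JM)_c)$, with $c$ increasing from top to bottom. If $M$ is projective in $\mathcal O[C]$, the layers are these modules themselves.*

*Proof.* The subspaces $M^c=U(\mathfrak u^-)\bigoplus_{c'\ge c}M_{c'}$ are $\mathfrak g$-submodules and form a finite filtration. The layer $M^c/M^{c+1}$ is generated by its $c$-eigenspace. This eigenspace is $M_c/(\mathfrak u^-M)_c=(JM)_c$, and $\mathfrak u$ kills it. This proves the first assertion.

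A projective object $M$ of $\mathcal O[C]$ has a parabolic Verma filtration, so it is free over $U(\mathfrak u^-)$ on weight vectors. Therefore $M$ and $\Delta JM$ have the same character, and all the surjections are isomorphisms. ∎

### 4.3. The strata

Fix $\nu\in\Xi$. Let $\mathcal D\subset\mathcal O_I[C]$ be the Serre subcategory generated by the simple modules $L(a)$ with $\operatorname{wt}(a)\le\nu$. The functor
$$\mathcal D/(\mathcal D\cap\mathcal O[B])\longrightarrow\mathcal Q_{\le\nu}\tag{5}$$
is fully faithful, because $\mathcal D$ is closed under subquotients. We show that it is an equivalence.

Represent an object of $\mathcal Q_{\le\nu}$ by $M\in\mathcal O_I[C]$. Replace $M$ by its smallest submodule with quotient in $\mathcal O[B]$. Then $M$ has no nonzero quotient in $\mathcal O[B]$.

Let $L'(b)$ be a simple quotient of $JM$. By (4) there is a nonzero map $M\to\nabla L'(b)$. Its image does not lie in $\mathcal O[B]$, so $b\notin B$ by Lemma 2. The image contains $L(b)$, so $L(b)$ is a composition factor of $M$. Therefore $b\in S$ and $\operatorname{wt}(b)\le\nu$.

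It follows that $JM\in\bigoplus_{\nu'\le\nu}\mathcal O'_{\nu'}$. Lemma 3 and (2) give $M\in\mathcal D$, so (5) is an equivalence.

For $M\in\mathcal D$ put $\pi M=M_{z(\nu)}$. This functor is exact. By (3), it sends $L(a)$ to $L'(a)$ if $\operatorname{wt}(a)=\nu$, and to zero if $\operatorname{wt}(a)<\nu$. Also by (3), $\mathfrak u$ kills $\pi M$. For $N\in\mathcal O'_\nu[C]$ we have $\Delta N\in\mathcal D$ by (2), and so
$$\operatorname{Hom}_{\mathfrak g}(\Delta N,M)=\operatorname{Hom}_{\mathfrak l}(N,\pi M),\qquad\pi\Delta N=N.$$

By Lemma 2 and (5), this descends to an adjunction of exact functors
$$\Delta:\mathcal A_\nu\rightleftarrows\mathcal Q_{\le\nu}:\pi.$$
The unit is invertible and $\ker\pi=\mathcal Q_{<\nu}$. The counit then has kernel and cokernel in $\ker\pi$. So $\pi$ induces an equivalence $\mathcal Q_\nu\simeq\mathcal A_\nu$. This proves (T2) and the first assertion of (T1).

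### 4.4. Projectives

For $a\in S\cap I^n$, let $P(a)$ and $P'(a)$ be the projective covers of $L(a)$ in $\mathcal O[C]$ and of $L'(a)$ in $\mathcal O'[C]$. They remain projective covers in $\mathcal Q$ and $\mathcal A$. In particular $\Delta(a)=\Delta P'(a)$.

By (4), $JP(a)$ is projective in $\mathcal O'[C]$. The projective cover of $L'(b)$ occurs in it with multiplicity
$$\dim\operatorname{Hom}(P(a),\nabla L'(b))=[\Delta L'(b):L(a)].$$
By Lemma 2 and (2), this is zero unless $b\in S$ and $\operatorname{wt}(b)\ge\operatorname{wt}(a)$. If the weights are equal, applying $\pi$ shows that it is $\delta_{ab}$.

Lemma 3 and (3) now give a filtration of $P(a)$ with top layer $\Delta(a)$ and all other layers of the form $\Delta(b)$ with $\operatorname{wt}(b)>\operatorname{wt}(a)$. This completes (T1).

### 4.5. Compatibility with the action

The tensor identity gives $\Delta N\otimes\mathbb C^n\cong U(\mathfrak g)\otimes_{U(\mathfrak p)}(N\otimes\mathbb C^n)$. The $\mathfrak p$-module $\mathbb C^n$ has a filtration with layers $\mathbb C^{n_j}$, on which $\mathfrak u$ acts trivially. So $\Delta N\otimes\mathbb C^n$ has a filtration with layers $\Delta(N\otimes\mathbb C^{n_j})$.

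Projecting to a block and passing to $\mathcal Q$ gives (T3) for $F_i$. Using $(\mathbb C^n)^*$ gives it for $E_i$. This proves part (a). ∎

The classes $[\Delta L'(a)]$, $a\in S\cap I^n$, are unitriangular with respect to the simple classes of $\mathcal Q$. So by (T3), $\Delta$ induces an $\mathfrak{sl}_k$-isomorphism $\bigotimes_jV(\lambda^j)\cong K(\mathcal Q)$.

## 5. Proof of part (b)

We first grade $\mathcal O_I$ together with its action. In §§5.1–5.2 we may assume $k\ge n$. Indeed, for smaller $k$ the category $\mathcal O_I$ is a sum of blocks of the larger category, and its action is obtained by restriction.

### 5.1. Projective-injective modules

Let $P_0=M(1,\dots,1)$, of weight $\Lambda=n\varepsilon_1$. It is simple, projective and injective. All $E_i$ kill it, as do all $F_i$ with $i>1$. For a word $u$ starting at $\Lambda$, put $P_u=uP_0$.

**Lemma 4.** *The evaluation map $\operatorname{Hom}_{\mathcal U}(u,v)\to\operatorname{Hom}_{\mathfrak g}(P_u,P_v)$ is surjective, and its kernel is graded.*

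*Proof.* The adjunctions are homogeneous and compatible with evaluation. So we may assume that $u=1_\Lambda$ and that $v$ goes from $\Lambda$ to $\Lambda$. The assertion passes to shifts, direct sums and homogeneous summands of $v$.

Use (I3.2) and induction on the number of pairs consisting of an $E$ to the left of an $F$. This shows that $v$ is a homogeneous summand of a sum of shifts of words of the form $F\cdots FE\cdots E$. Such a word from $\Lambda$ to $\Lambda$ is either empty or kills $P_0$. In the second case there is nothing to prove.

It remains to treat $\operatorname{End}_{\mathcal U}(1_\Lambda)\to\operatorname{End}(P_0)=\mathbb C$. We show that it kills the bubbles in (I3.3). For $i>1$ this holds because $F_iP_0=0$. For $i=1$,
$$\dim\operatorname{End}(F_1P_0)=\dim\operatorname{Hom}(P_0,E_1F_1P_0)=n.$$
So the nilpotent endomorphism $y$ of $F_1P_0$ satisfies $y^n=0$, and the bubbles with $r\ge n$ vanish. The kernel is therefore the positive-degree part. ∎

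Thus $H=\bigoplus_{u,v}\operatorname{Hom}(P_u,P_v)$ is a graded, locally unital algebra. Applying a word to an element of $H$ preserves its degree. For $X\in\mathcal O_I$, define the right $H$-module
$$\mathbb VX=\bigoplus_u\operatorname{Hom}(P_u,X).$$

Each $P_u$ is projective and injective, so it is a sum of copies of the module $T$ of its block. Every block of $\mathcal O_I$ contains a nonzero $P_u$, since $[P_0]$ generates $\operatorname{Sym}^nV$, which has all the weights of $V^{\otimes n}$.

Choose one nonzero $P_u$ in each block, and let $e_0\in H$ be the sum of their identity maps. Then $e_0$ has degree zero and $He_0H=H$. So $H$ is graded Morita equivalent to the finite-dimensional algebra $e_0He_0$, and (I6) applies to it.

Moreover, $\mathbb V$ is Soergel's functor up to Morita equivalence. By (I2) and (I1), it is fully faithful on projectives and sends Verma modules to simple modules.

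### 5.2. All projective modules

Define a *grading on an object* $X\in\mathcal O_I$ to be a grading of the $H$-module $\mathbb VX$. A morphism $g$ between graded objects has degree $d$ if $\mathbb Vg$ does.

**Lemma 5.** *Let $X$ be a graded object and $w$ a word. There is a unique grading on $wX$ such that*
$$\deg\big(w(f)\circ\theta\big)=\deg f+\deg\theta\tag{6}$$
*for all homogeneous $f:P_v\to X$ and $\theta:P_u\to P_{wv}$. These gradings are compatible with composition of words. Words preserve the degrees of morphisms, and 2-morphisms of degree $d$ act by morphisms of degree $d$.*

*Proof.* Let $w^*$ be the left adjoint word, with homogeneous unit $\eta:1\to ww^*$. Adjunction gives a bijection
$$\operatorname{Hom}(P_{w^*u},X)\longrightarrow\operatorname{Hom}(P_u,wX),\qquad f\mapsto w(f)\circ\eta.$$
Grade the target so that this bijection has degree $\deg\eta$. This choice is forced by (6).

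With $P_v$ in place of $X$, the same bijection has degree $\deg\eta$ for the grading of $H$. Hence any homogeneous $\theta:P_u\to P_{wv}$ equals $w(\theta')\circ\eta$ with $\deg\theta'=\deg\theta-\deg\eta$. Then $w(f)\circ\theta=w(f\theta')\circ\eta$, which proves (6).

The elements in (6) span $\mathbb V(wX)$, so this is a graded $H$-module. The remaining assertions follow, in order, from the identities
$$\begin{aligned}
w'\big(w(f)\circ\theta\big)\circ\theta''&=(w'w)(f)\circ\big(w'(\theta)\circ\theta''\big),\\
w(g)\circ\big(w(f)\circ\theta\big)&=w(gf)\circ\theta,\\
\phi_X\circ\big(w(f)\circ\theta\big)&=w'(f)\circ(\phi_{P_v}\circ\theta).
\end{aligned}$$
Here $\theta''\in H$, $g$ is a morphism with source $X$, and $\phi:w\to w'$ is a 2-morphism. ∎

**Lemma 6.** *Every projective object of $\mathcal O_I$ admits a grading.*

*Proof.* The Verma module $M=M(n,n-1,\dots,1)$ is projective. It admits a grading because $\mathbb VM$ is simple. By Lemma 5 and (I6), so does every summand of every $wM$.

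The vector $[M]=v_n\otimes\dots\otimes v_1$ generates $V^{\otimes n}$. Indeed, a submodule is stable under $GL_k$, hence by density under $g^{\otimes n}$ for every matrix $g$. These operators send $[M]$ to every pure tensor.

So the classes of the projectives $wM$ span $K(\mathcal O_I)$. The classes of the indecomposable projectives form a basis of this space, so each indecomposable projective is a summand of some $wM$. ∎

Choose a grading on each indecomposable projective of $\mathcal O_I$, and let $P$ be their sum. Then
$$A=\operatorname{End}_{\mathfrak g}(P)=\operatorname{End}_H(\mathbb VP)$$
is a finite-dimensional graded algebra, and $\mathcal O_I\simeq\text{mod-}A$.

The functor $\operatorname{Hom}(P,-)$ identifies graded projective objects with finitely generated graded projective $A$-modules. By Lemma 5, $\mathcal U$ acts homogeneously on these. Extend the functors and natural transformations to $\text{gmod-}A$ using projective presentations. This gives a homogeneous action of $\mathcal U$ lifting the action (I4).

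### 5.3. The subquotient

Return to the original $k$. Exactness of the functors can be checked after forgetting the grading. So can stability of the graded versions of $\mathcal O_I[C]$ and $\mathcal O_I[B]$. By Lemma 2, the homogeneous action descends to their quotient
$$\mathbf Q=\text{gmod-}\,e(A/AfA)e.$$
Here $f$ and $e$ are the sums of the degree-zero idempotents labelled by $a\notin C$ and by $a\in S$, respectively. Since $\mathcal Q\simeq\text{mod-}\,e(A/AfA)e$, this is a graded lift of $\mathcal Q$.

We check the axioms of a $U_q(\mathfrak{sl}_k)$-categorification ([BLW]; [SS, Definition 10.1]). Let $q$ be the grading shift, and let $K_i$ act in weight $\mu$ as $q^{(\mu,\alpha_i)}$.

- The category $\mathbf Q$ is Schurian, and no simple object is isomorphic to a nontrivial shift of itself. This holds for any finite-dimensional graded algebra.
- The KLR algebra acts homogeneously on powers of $\bigoplus_iF_i$, as part of the action of $\mathcal U$.
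- By (I3.1), $qE_iK_i$ is right adjoint to $F_i$, and $qF_iK_i^{-1}$ is right adjoint to $E_i$.
- By (I3.2), the Grothendieck group over $\mathbb C(q)$ is a type 1 module for $U_q(\mathfrak{sl}_k)$. It is finite-dimensional, hence integrable.

Graded lifts of the simple objects of $\mathcal Q$ form a weight basis of this module. It therefore has the character of $\bigotimes_jV_q(\lambda^j)$, and is isomorphic to it by complete reducibility. This proves part (b). ∎

## 6. Complement: the grading is Soergel's

This section is not needed for the theorem.

Let $\gamma(t)$ be the polynomial with coefficients in the centre of $U(\mathfrak g)$ that acts on $M(a)$ by $\prod_p(t-a_p)$. On a block of $\mathcal O_I$ the centre acts through a finite-dimensional local algebra. There $\gamma(t)$ factors uniquely as $\prod_i\gamma_i(t-i)$, where each $\gamma_i$ is monic with nilpotent lower coefficients.

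Let $d$ be the dominant label of the block. Soergel's Endomorphismensatz [So] identifies $\operatorname{End}(T)$ with the invariants of the stabilizer of $d$ in the coinvariant algebra on variables $\xi_1,\dots,\xi_n$. Under this identification $\gamma_i(t)=\prod_{d_p=i}(t-\xi_p)$. The coefficients of the $\gamma_i$ thus generate $\operatorname{End}(T)$. Soergel's grading is the one that makes every $\gamma_i(t)$ homogeneous when $\deg t=2$.

For any $\mathfrak g$-module $X$ we have
$$\gamma(t)|_{X\otimes\mathbb C^n}\cdot(t-x)=\big(\gamma(t)|_X\otimes1\big)\cdot(t-x-1).$$
This is an identity with coefficients in $U(\mathfrak g)\otimes\operatorname{End}(\mathbb C^n)$, so it suffices to check it for finite-dimensional $X=L(a)$. There it holds because $x$ acts as $a_p$ on the summand in which $a_p$ is raised by one.

Choose a nonzero $P_u=F_{i_r}\cdots F_{i_1}P_0$ in the block, with dots $y_1,\dots,y_r$. Iterate the identity, starting from $\gamma(t)|_{P_0}=(t-1)^n$. Uniqueness of the factorization then gives, on $P_u$,
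$$\gamma_i(t)\prod_{i_s=i}(t-y_s)=t^{\,n\delta_{i1}}\prod_{i_s=i-1}(t-y_s).$$
So $\gamma_i(t)$ is homogeneous for our grading on $P_u$, and hence on its graded summand $T$. Our grading on $\operatorname{End}(T)$ is therefore Soergel's.

In both constructions, $A$ is graded by grading the indecomposable summands of the $\operatorname{End}(T)$-module $\operatorname{Hom}(T,P)$, block by block. These gradings are unique up to isomorphism and shift. Hence $\text{gmod-}A$ is the usual graded category $\mathcal O_I$ of [BGS].
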